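\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\timelets}{\mathcal{T}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\opoly}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\Endproof}{\hfill$\square$\medskip}

\newtheorem{statement}{Statement}

\DeclareMathOperator{\vol}{vol}

\title{The typical timelet on a sprinkled causal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Timelets on a causal set decompose over preclusive coevents, and their rescaling classes form a simplicial complex. The size and the typical simplex of this complex are determined for $N$ points sprinkled into any relatively compact open region of a strongly causal $d$-dimensional spacetime. All but an exponentially small fraction of the maximal simplices approximate one function $T_*$, the unique monotone $[0,1]$-valued maximizer of $\int\log|dT|$, and their coevents approximate the superlevel sets of $T_*$. The number of faces in each dimension $k\gg N^{1/d}$ is found up to a factor $e^{o(N)}$, in terms of the maximum and one universal constant. The results also hold for random $d$-dimensional orders, where they give a growth constant for the typical number of linear extensions. The function $T_*$ is computed for these orders, for the two-dimensional causal diamond, and for Robertson--Walker and Schwarzschild regions.
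\end{abstract}

\section*{A foreword}

Zapatrin \cite{Zapatrin} proposed the order-preserving functions on a causal set (causet), which he called timelets, as discrete counterparts of global time coordinates. He showed that a timelet decomposes uniquely over preclusive coevents and that the rescaling classes form a simplicial complex. Combinatorially this complex is the canonical triangulation of Stanley's order polytope \cite{Stanley}, and its maximal simplices are the linear extensions of the causet. These facts hold for every finite order. They do not tell how large the complex is when the causet comes from a spacetime, or which time coordinate its simplices approximate.

We answer both questions. Let $C_N$ consist of $N$ points sprinkled with density $\rho$ into a $d$-dimensional region $D$, and let $\mu$ be the normalized volume of $D$. The number $e(C_N)$ of maximal simplices satisfies
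\[
\frac1N\log\frac{e(C_N)}{N!}+\frac1d\log\rho\;\longrightarrow\;
c+\max_T\int_D\log|dT|\,d\mu
\]
in probability. Here $T$ runs over the monotone functions $D\to[0,1]$, and $c$ does not depend on the region or the metric. The maximizer is unique, and almost every maximal simplex approximates it, coevent by coevent. Thus the order alone singles out a global time.

The closest earlier results concern flat models. For the coordinate order on $N$ random points of $[0,1]^d$, Brightwell \cite{Brightwell} located the typical value of $e(C_N)^{1/N}$ within constant factors of $N^{1-1/d}$. Bollob\'as, Brightwell and Sidorenko \cite{BBS} narrowed the gap for $d=2$. The general entropy bounds of Kahn and Kim \cite{KahnKim} also leave an exponential factor undetermined. Elvey Price and Park \cite{EP} recently found the asymptotics of the \emph{mean} $\Ex\,e(C_N)$ for the cube up to $e^{o(N)}$, sharpening \cite{Boretsky} when $d=2$. They also found a Gaussian limit shape for the sample reweighted by $e(C_N)$. That mean is carried by exponentially rare samples, and Example 1 shows that the typical count and the typical timelet are different. Nicolay \cite{Nicolay} and Loots \cite{Loots} obtained a variational formula for the typical count in random interval orders. There the entropy is read off from the largest box in the order polytope, and no local limit is needed. To our knowledge, neither the typical growth constant nor the typical limit shape was known for sprinkled causets or for random $d$-dimensional orders, even for $d=2$.

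The scheme of the proof, a local entropy followed by a global variational principle, is that of Cohn, Kenyon and Propp \cite{CKP}. The use of the chain polytope to estimate $e$ follows \cite{KahnKim,BBS}. Sections \ref{spoly} and \ref{scont} set up discrete and continuum timelets. The constant $c$ is constructed in Section \ref{sbox}, and Section \ref{sent} measures the set of timelets near a given profile. The main result is Statement \ref{stmain} in Section \ref{smain}. Section \ref{sfaces} extends the count to lower faces, and Section \ref{sex} contains explicit solutions.

\section{The polytope of timelets}\label{spoly}

\paragraph{The complex.} Let $A$ be a causet with $n$ elements. A \emph{timelet} is a function $\tau:A\to\R$ such that $x\le y$ implies $\tau(x)\le\tau(y)$. Following \cite{Zapatrin}, we call a timelet with values in $\{0,1\}$ a \emph{preclusive coevent}. A timelet with values $a_1<\dots<a_k$ decomposes as
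\[
\tau=a_1+\sum_{j=1}^{k-1}(a_{j+1}-a_j)\,\one\{\tau>a_j\}.
\]
These $k-1$ coevents span a face of the complex, and the face determines $\tau$ up to a strictly increasing rescaling. So the faces of dimension $k-2$ correspond to the monotone surjections $A\to\{1,\dots,k\}$. Denote their number by $s_k(A)$. The maximal simplices correspond to the monotone bijections $r:A\to\{1,\dots,n\}$, which we call \emph{labellings}. There are $e(A)=s_n(A)$ of them, and the coevents of $r$ are $\kappa_j=\one\{r>j\}$, $1\le j<n$.

\paragraph{Volumes.} Let $\opoly(A)$ be the polytope of timelets with values in $[0,1]$. Each labelling contributes to it a simplex of volume $1/n!$, so its volume is
\[
Z(A)=e(A)/n!,\qquad Z(\varnothing)=1 .
\]
Adding relations cannot increase $Z$. By Stanley's theorem \cite{Stanley}, $Z(A)$ is also the volume of the \emph{chain polytope}, the set of functions $A\to[0,\infty)$ whose sum along each chain is at most 1. Subsets of a causet always carry the induced order.

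\begin{statement}\label{stglue}
Let $A$ be the disjoint union of subsets $A_i$.
\begin{enumerate}
\item[(a)] $Z(A)\le\prod_i Z(A_i)$.
\item[(b)] Let $\ell_i>0$. Suppose that for each chain of $A$ the sum of $\ell_i$ over the sets $A_i$ that it meets is at most 1. Then $Z(A)\ge\prod_i\ell_i^{|A_i|}Z(A_i)$.
\item[(c)] If $x\in A$, then $Z(A\setminus\{x\})/n\le Z(A)\le Z(A\setminus\{x\})$.
\end{enumerate}
\end{statement}

\Proof For (a), drop the relations between different parts. In (b), the chain polytope of $A$ contains the product of the chain polytopes of the $A_i$, dilated by the factors $\ell_i$. In (c), the right inequality is a case of (a). The left one holds because $x$ can be inserted into any labelling of $A\setminus\{x\}$ just after its last predecessor, or at the beginning if it has none. \Endproof

\section{Timelets on a spacetime region}\label{scont}

\paragraph{Two settings.} Fix $d\ge2$. We treat the following cases together.
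\begin{enumerate}
\item[(L)] $M$ is a smooth strongly causal $d$-dimensional spacetime with metric $g$, causal order $\le$ and metric volume. For a covector $p$ that is nonnegative on the future cone, put $|p|=\sqrt{-g^{-1}(p,p)}$.
\item[(O)] $M=\R^d$ has the coordinatewise order and a volume $\omega(u)\,du$, with $\omega$ smooth and positive. The future cone is the closed positive orthant. For a covector with all $p_i\ge0$, put $|p|=(p_1\cdots p_d/\omega)^{1/d}$.
\end{enumerate}
A covector that is nonnegative on the future cone is called \emph{causal}, and it is \emph{timelike} if moreover $|p|>0$. In both cases $|p|$ is continuous, concave and homogeneous of degree one on the causal covectors at a point. A causal curve is a piecewise smooth curve with tangent in the future cone.

Let $D\subset M$ be nonempty, open and relatively compact, with volume $V$, and put $\mu=\vol/V$ on $D$. The causet $C_N$ consists of $N$ independent points with law $\mu$, ordered as in $M$. This is a Poisson sprinkling conditioned on its size, with density $\rho=N/V$. The abbreviation \emph{whp} means with probability tending to 1 as $\rho\to\infty$.

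\paragraph{Adapted charts.} Write the model cone as
\[
K=\{(t,y)\in\R\times\R^{d-1}: t\ge0,\ y\in tB\}.
\]
In case (L), $B$ is the closed unit ball. In case (O), take $t=u_1+\dots+u_d$ and fix linear coordinates $y$ vanishing on $(1,\dots,1)$, with $dt\,dy=du$. The orthant then has this form, with $B$ a simplex containing 0 in its interior. Fix $R$ with $B\subset(-R,R)^{d-1}$. Let $K_\lambda$ be the cone obtained by replacing $B$ with $\lambda B$.

Let $p$ be a timelike covector at $x$. A chart $(t,y)$ centred at $x$ is \emph{adapted} to $p$ if the volume is $dt\,dy$, the future cone at $x$ is $K$, and $p=|p|\,dt$ at $x$. Such a chart exists. Start from an orthonormal frame in case (L), and from the rescaled coordinates $p_i(u_i-x_i)/|p|$ in case (O). This gives the conditions at $x$ and a volume density $f$ with $f(0)=1$. Now replace $t$ by $\int_0^tf(t',y)\,dt'$.

For $\lambda>1$, a \emph{$\lambda$-neighbourhood} of $x$ is an open neighbourhood $U$, bounded in an adapted chart, on which the future cones lie between $K_{1/\lambda}$ and $K_\lambda$ and
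\begin{equation}\label{esand}
b-a\in K_{1/\lambda}\;\Longrightarrow\;a\le b\;\Longrightarrow\;b-a\in K_\lambda
\qquad(a,b\in U).
\end{equation}
To obtain one, take a small coordinate ball on which the cones lie between $K_{1/\lambda}$ and $K_\lambda$. Then choose $U$ so that causal curves with endpoints in $U$ stay in the ball. This is possible by strong causality in case (L), and is evident in case (O).

\paragraph{Continuum timelets.} Let $\timelets$ be the set of functions $T:D\to[0,1]$ that are monotone for the order of $M$. We give it the distance of $L^1(\mu)$, identifying functions that agree almost everywhere.

\begin{statement}\label{streg}
Each $T\in\timelets$ is measurable and almost everywhere differentiable. Its differential is causal, and $|dT|$ is integrable. The space $\timelets$ is convex and compact.
\end{statement}

\Proof Extend $T$ monotonically to $M$ by $T(x)=\sup\{T(a):a\in D,\ a\le x\}$, with $\sup\varnothing=0$. The cone $K_{1/2}$ contains a simplicial cone with nonempty interior. Hence $\overline D$ is covered by finitely many coordinate boxes on which $T$ is nondecreasing in each variable. Such a function is measurable and almost everywhere differentiable \cite{CC}. Its partial derivatives are nonnegative and integrable, because $0\le T\le1$, and $|dT|$ is bounded by a multiple of their sum. Monotonicity along timelike curves makes $dT$ causal.

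Convexity is clear. Given a sequence $T_n$, pass to a subsequence converging on a countable dense subset of $D$, and put $T=\limsup T_n\in\timelets$. Any $x\in D$ lies between points $a\le x\le b$ of that subset arbitrarily close to $x$. So $T_n(x)\to T(x)$ at each continuity point of $T$, and therefore in $L^1(\mu)$. \Endproof

We can now define the \emph{entropy}, a concave functional on $\timelets$:
\begin{equation}\label{eent}
\ent(T)=\int_D\log|dT|\,d\mu\;\in[-\infty,\infty).
\end{equation}

\section{Timelets in a thin box}\label{sbox}

\paragraph{Rough bounds.} For a finite causet $A$ put
\[
F_\rho(A)=\log Z(A)+\frac{|A|}{d}\log\rho .
\]
Let $Q_L=[-\frac12,\frac12]\times[-\frac L2,\frac L2]^{d-1}$. Let $\Pi_\rho$ be the Poisson process of intensity $\rho$ in $\R^d$, ordered by $K$.

\begin{statement}\label{strough}
There is $h\ge1$, depending on $D$, such that whp every chain of $C_N$ has at most $h\rho^{1/d}$ elements and, simultaneously for all $A\subset C_N$,
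\begin{equation}\label{erough}
-|A|\log h\;\le\;F_\rho(A)\;\le\;h\sqrt{\rho|A|}.
\end{equation}
The same holds for $\Pi_\rho\cap Q_L$. There the bound on chains and the left inequality hold with a constant $h_0$ independent of $L$.
\end{statement}

\Proof A Poisson sprinkling of $D$ with intensity $2\rho$ can be coupled so as to contain $C_N$ whp, so we work with that sprinkling. Partition $D$ into finitely many Borel pieces, each inside a 2-neighbourhood.

The cone $K_2$ lies in a simplicial cone. By \eqref{esand}, a chain in one piece is therefore a coordinatewise chain in a fixed parallelepiped, of volume $v$ say. The expected number of such chains with $k$ elements is at most
\[
(2\rho v)^k/(k!)^d\le(2e^d\rho v/k^d)^k,
\]
which tends to 0 for $k=\lceil 2e(2\rho v)^{1/d}\rceil$. Adding over the pieces bounds all chains. In $Q_L$, every chain lies in one of finitely many translates of a parallelepiped that does not depend on $L$, so a union bound gives $h_0$. The left inequality in \eqref{erough} is Statement \ref{stglue}(b), applied to singletons with $\ell_i=1/(h\rho^{1/d})$.

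For the right inequality, cut each piece into cells by the coordinate grid of mesh $\rho^{-1/d}$. By \eqref{esand} there is a fixed integer $m$ such that two points of a piece are comparable if their cells lie in the same vertical column at least $m$ steps apart. Classify the cells by piece, column and vertical position modulo $m$. The number of classes is $W\le C\rho^{1-1/d}$. Number the points of each cell by $\nu=1,2,\dots$. Points with the same class and the same number form a chain. There are $O(\rho)$ cells, and their occupation numbers are independent Poisson variables of mean at most 2. By Chebyshev's inequality, $\sum_x\nu(x)^2\le C\rho$ whp for a suitable constant $C$.

These chains partition a nonempty set $A$. A chain of size $a$ has $Z=1/a!\le e^ww^{-a}$ for any $w>0$. Use $w=|A|2^{-\nu}/W$ for the chains with number $\nu$, so that the $w$'s add up to at most $|A|$. Statement \ref{stglue}(a) gives
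\[
F_\rho(A)\le|A|\log\frac{eC\rho}{|A|}+\sum_{x\in A}\nu(x)
\le\sqrt{eC\rho|A|}+\sqrt{C\rho|A|},
\]
by $\log z\le\sqrt z$ and the Cauchy--Schwarz inequality. The same argument applies to $Q_L$, regarded as one piece. \Endproof

\paragraph{The universal constant.} Put
\[
f(L,\rho)=\frac{\Ex F_\rho(\Pi_\rho\cap Q_L)}{\rho L^{d-1}},
\]
and let $f^-(L)$ and $f^+(L)$ be its lower and upper limits as $\rho\to\infty$. By Statement \ref{stglue}(c), adding a point to $A$ changes $F_\rho$ by at most $\log(|A|+1)+|\log\rho|$. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} bounds the variance of a functional by the integral, against the intensity measure, of the mean square of this change. For fixed $L$ the variance is thus $O(\rho\log^2\rho)$, and
\begin{equation}\label{econc}
\frac{F_\rho(\Pi_\rho\cap Q_L)}{\rho L^{d-1}}-f(L,\rho)\longrightarrow0
\quad\mbox{in probability.}
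\end{equation}
Together with Statement \ref{strough}, this gives $-\log h_0\le f^-(L)\le f^+(L)<\infty$.

\begin{statement}\label{stconst}
As $L\to\infty$, both $f^-(L)$ and $f^+(L)$ tend to one finite constant $c$. It depends only on $d$ and on the choice between (L) and (O).
\end{statement}

\Proof Fix $L',L,\rho_0>0$, and put $\theta=(L/(L+R))^{d-1}$ and $s=(\rho_0/\rho)^{1/d}$. Pack $Q_{L'}$ with a grid of translates of $sQ_{L+R}$, in $\lfloor1/s\rfloor$ horizontal layers. In each translate take the concentric copy of $sQ_L$, and call it the core. As $\rho\to\infty$, the cores fill a fraction $\theta+o(1)$ of $Q_{L'}$.

Two cores of one layer are at horizontal distance at least $sR$, so their points are unrelated. Hence a chain meets at most $1/s$ cores. Let $A_i$ be the set of points of $\Pi_\rho$ in the $i$-th core, and let $A_0$ consist of the other points in $Q_{L'}$. Apply Statement \ref{stglue}(b) with $\ell_i=\theta s$ for $i\ge1$ and $\ell_0=1-\theta$. Using Statement \ref{strough} for $A_0$, we get whp
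\[
F_\rho(\Pi_\rho\cap Q_{L'})\ge
\sum_{i\ge1}\bigl(F_{\rho_0}(A_i)+|A_i|\log\theta\bigr)
+|A_0|\log\frac{1-\theta}{h_0}.
\]
The causets $A_i$, $i\ge1$, are independent copies of $\Pi_{\rho_0}\cap Q_L$. The law of large numbers and \eqref{econc} yield
\[
f^-(L')\ge\theta f(L,\rho_0)+\theta\log\theta+(1-\theta)\log\frac{1-\theta}{h_0}.
\]
Take the upper limit as $\rho_0\to\infty$, and then as $L\to\infty$. With $c=\limsup_L f^+(L)$, this gives $c\le f^-(L')\le f^+(L')$ for every $L'$. Both assertions follow. \Endproof

\begin{statement}\label{stlocal}
For every $\varepsilon>0$ there are $L_0$ and $\lambda\in(1,2]$ with the following property. Let $L\ge L_0$, and let $Q=sQ_L$ be a box in an adapted chart, contained in $D$ and in a $\lambda$-neighbourhood. Then whp
\[
\left|\frac{F_\rho(C_N\cap Q)}{N\mu(Q)}+\log s-c\right|\le\varepsilon .
\]
\end{statement}

\Proof Replacing $N$ by a Poisson variable of mean $N$ adds or removes at most $N^{2/3}$ points whp. By Statement \ref{stglue}(c) this changes $F_\rho(C_N\cap Q)$ by $o(N)$. So we may use a Poisson process of intensity $\rho$ in $Q$. By \eqref{esand}, its $Z$ lies between the values for the flat orders $K_\lambda$ and $K_{1/\lambda}$.

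For $\alpha=\lambda^{\pm1}$, the map $(t,y)\mapsto(t/s,\,y/(\alpha s))$ takes $K_\alpha$ to $K$ and $Q$ to $Q_{L/\alpha}$. It changes the intensity to $\rho'=\rho s^d\alpha^{d-1}$, and
\[
F_\rho(A)=F_{\rho'}(A)-|A|\Bigl(\log s+\frac{d-1}d\log\alpha\Bigr).
\]
By \eqref{econc}, up to an error tending to 0 in probability, $F_\rho(C_N\cap Q)/(N\mu(Q))+\log s$ lies between $f^-(L/\lambda)-\log\lambda$ and $f^+(L\lambda)+\log\lambda$. Now apply Statement \ref{stconst}. \Endproof

\section{The entropy of a profile}\label{sent}

Extend a timelet $\tau\in\opoly(C_N)$ to an element of $\timelets$ by
\[
\hat\tau(x)=\max\{\tau(a):a\in C_N,\ a\le x\},\qquad\max\varnothing=0 .
\]
For a Borel set $G\subset\timelets$ put
\[
\Lambda_N(G)=\frac1N\log\vol\{\tau\in\opoly(C_N):\hat\tau\in G\}+\frac1d\log\rho-c ,
\]
where the volume is taken in $\R^N$. Write $\ball(T,\delta)$ for an open ball in $\timelets$.

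\begin{statement}\label{stldp}
Let $T\in\timelets$ and $a\in\R$.
\begin{enumerate}
\item[(a)] If $a>\ent(T)$, there is $\delta>0$ such that $\Lambda_N(\ball(T,\delta))\le a$ whp.
\item[(b)] If $a<\ent(T)$, then for every $\delta>0$ we have $\Lambda_N(\ball(T,\delta))\ge a$ whp.
\end{enumerate}
\end{statement}

Both parts use Vitali's covering theorem in the following form \cite[Chapter IV, \S3]{Saks}. Consider a family of closed subsets of $D$. Suppose that almost every $x$ lies in members of arbitrarily small diameter whose volume is at least $\alpha(x)\,\mathrm{diam}^d$, where $\alpha(x)>0$ may depend on $x$. Then finitely many disjoint members cover $D$ up to a set of arbitrarily small measure. On a manifold one applies this in disjoint coordinate domains that exhaust $D$ up to a null set. For fixed $L$, the boxes $sQ_L$ in a chart at $x$ meet the regularity condition as $s\to0$. Averages of an integrable function over them converge to its value at $x$ whenever $x$ is a Lebesgue point.

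\paragraph{Proof of the upper bound.} Put $\phi=\max(|dT|,\eta)$. By monotone convergence we can fix $\eta>0$ and $\varepsilon>0$ with $\int\log\phi\,d\mu+6\varepsilon<a$. Take $L=L_0$ and $\lambda$ from Statement \ref{stlocal}.

Let $x$ be a point of differentiability of $T$ and a Lebesgue point of $\log\phi$. There is an adapted chart at $x$ in which the linear function $p=dT(x)$ oscillates by at most $\phi(x)$ on $Q_L$. If $p$ is timelike, take a chart adapted to $p$. If $|p|=0$, take a chart adapted to $p'=p+q$, where $q$ is a small timelike covector. Then $0\le p\le p'$ on $K$. Each vector of $Q_L$ is a difference of two vectors of $K$ whose $t$-components are bounded by a constant $C_L$. So the oscillation is at most $2C_L|p'|$, which is less than $\eta$ for small $q$.

For all small $s$, the box $Q=sQ_L$ and its dilate $Q^+=(1+\varepsilon)Q$ have these properties:
\begin{itemize}
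\item $Q^+$ lies in $D$ and in a $\lambda$-neighbourhood of $x$;
\item $T$ oscillates by at most $(1+2\varepsilon)\phi(x)s$ on $Q^+$;
\item the mean of $\log\phi$ over $Q$ is within $\varepsilon$ of $\log\phi(x)$.
\end{itemize}
Given $\gamma>0$, choose finitely many disjoint such boxes $Q_i$, with centres $x_i$ and heights $s_i$, leaving measure less than $\gamma$ uncovered. Let $A_i=C_N\cap Q_i$, and let $A_0$ be the rest of $C_N$.

There is $\beta>0$ such that for all $i$ and all $z\in Q_i$, both sets $Q_i^+\cap(z\pm K_{1/\lambda})$ have $\mu$-measure at least $\beta$. If $\hat\tau\in\ball(T,\delta)$ and $z\in A_i$, averaging the monotone function $\hat\tau$ over these sets gives
\[
\inf_{Q_i^+}T-\delta/\beta\;\le\;\tau(z)\;\le\;\sup_{Q_i^+}T+\delta/\beta .
\]
For small $\delta$, the values of $\tau$ on $A_i$ are thus confined to a fixed interval of length $\ell_i=(1+3\varepsilon)\phi(x_i)s_i$. The volume of the set of such $\tau$ is at most
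\[
Z(A_0)\prod_{i\ge1}\ell_i^{|A_i|}Z(A_i).
\]
We have $|A_i|/N\to\mu(Q_i)$ in probability, and $|A_0|\le\gamma N$ whp. Apply Statement \ref{strough} to $A_0$ and Statement \ref{stlocal} to the other $A_i$. The terms $\log s_i$ cancel, and whp
\[
\Lambda_N(\ball(T,\delta))+c\le h\sqrt{\gamma/V}
+\int_{\bigcup Q_i}(c+\log\phi+5\varepsilon)\,d\mu+o(1).
\]
Since $\log\phi$ is integrable, the right side is less than $c+a$ if $\gamma$ was chosen small enough. \Endproof

\paragraph{Proof of the lower bound.} Now $\log|dT|$ is integrable, so $dT$ is timelike almost everywhere. Every level set of $T$ is then null, because $dT$ vanishes almost everywhere on it. Fix $\varepsilon\in(0,\frac12)$ with $\ent(T)-7\varepsilon>a$, and fix an integer $m>2/\delta$. Cut $D$ into the layers
\[
D_j=\{x:\min(\lfloor mT(x)\rfloor,m-1)=j\},\qquad 0\le j<m .
\]
Let $E$ be the set of functions on $C_N$ whose restriction to each $C_N\cap D_j$ is a timelet with values in $[j/m,(j+1)/m]$. The layer index is monotone, so $E\subset\opoly(C_N)$. Moreover,
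\begin{equation}\label{evolE}
\vol E=\prod_j m^{-|C_N\cap D_j|}\,Z(C_N\cap D_j).
\end{equation}
For $\tau\in E$, the function $\hat\tau$ is uniformly within $1/m$ of the extension of $T|_{C_N}$. That extension converges in probability to $T(x)$ at each continuity point $x$, since the past of $x$ contains open sets arbitrarily near $x$. Hence it converges to $T$ in $L^1(\mu)$ in probability. So whp $\hat\tau\in\ball(T,\delta)$ for all $\tau\in E$, and it remains to estimate \eqref{evolE}.

Take $L_0$ and $\lambda$ from Statement \ref{stlocal}. Given $\gamma>0$, choose $L\ge L_0$ with $(L/(L+4R))^{d-1}>1-\gamma/2$. For almost every $x$, use a chart adapted to $p=dT(x)$, and consider the box $Q'=sQ_{L+4R}$ with core $Q=sQ_L$. For all small $s$:
\begin{itemize}
\item $Q'$ lies in a single layer $D_j$ and in a $\lambda$-neighbourhood of $x$;
\item every value of $T$ on the top face of $Q'$ exceeds every value on its bottom face by at least $(1-\varepsilon)|p|s$;
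\item the mean of $\log|dT|$ over $Q$ is within $\varepsilon$ of $\log|p|$.
\end{itemize}
Choose finitely many disjoint such boxes $Q_i'$, with data $p_i,s_i$, leaving measure less than $\gamma/2$ uncovered. Their cores $Q_i$ leave measure less than $\gamma$ uncovered. Put $A_i=C_N\cap Q_i$, and let $A_{0j}$ be the set of points of $C_N\cap D_j$ outside the cores.

Take a chain in $C_N\cap D_j$ and an inextendible causal curve through it. Suppose that the chain meets $Q_i$. In $Q_i'$ the tangent of the curve lies in $K_2$. So the curve is a Lipschitz graph over $t$ there, and each coordinate of $y$ changes by less than $2Rs_i$ as it crosses the box. Starting from the core in either direction, it cannot reach a lateral face. It therefore contains an arc in $Q_i'$ from the bottom face to the top face.

The arcs for different $i$ are disjoint, so the curve traverses them one after another. Their endpoints lie in $D_j$, where $T$ varies by at most $1/m$. Consequently
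\[
\sum_{i:\ \mathrm{the\ chain\ meets}\ Q_i}(1-\varepsilon)|p_i|s_i\le\frac1m .
\]
Statement \ref{stglue}(b) now applies to $C_N\cap D_j$, with weight $m(1-\varepsilon)^2|p_i|s_i$ for each $A_i\subset D_j$ and weight $\varepsilon$ for $A_{0j}$. Substituting in \eqref{evolE},
\[
\vol E\ge\prod_j(\varepsilon/m)^{|A_{0j}|}Z(A_{0j})\;
\prod_i\bigl((1-\varepsilon)^2|p_i|s_i\bigr)^{|A_i|}Z(A_i).
\]
Use Statements \ref{strough} and \ref{stlocal} and the inequality $\log(1-\varepsilon)\ge-2\varepsilon$. We get whp
\[
\Lambda_N(\ball(T,\delta))+c\ge-\gamma\log\frac{mh}\varepsilon
+\int_{\bigcup Q_i}(c+\log|dT|-6\varepsilon)\,d\mu-o(1).
\]
The numbers $m,h,\varepsilon$ were fixed before $\gamma$. So the right side exceeds $c+a$ for small $\gamma$. \Endproof

\section{The typical timelet and its coevents}\label{smain}

\begin{statement}[Main result]\label{stmain}
In either setting, let $D$ be any nonempty relatively compact open set, and let $c$ be the constant of Statement \ref{stconst}.
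\begin{enumerate}
\item[(i)] The entropy \eqref{eent} has a finite maximum $\ent_*$, attained at a unique $T_*\in\timelets$. This function measures volume: $\mu\{T_*\le a\}=a$ for $0\le a\le1$.
\item[(ii)] The number of maximal simplices satisfies
\[
\frac1N\log\frac{e(C_N)}{N!}+\frac1d\log\rho\longrightarrow c+\ent_*
\quad\mbox{in probability.}
\]
\item[(iii)] For every $\varepsilon>0$ there is $b>0$ such that, whp, all but a fraction $e^{-bN}$ of the labellings $r$ of $C_N$ satisfy
\begin{equation}\label{eshape}
\frac1N\sum_{x\in C_N}\Bigl|\frac{r(x)}N-T_*(x)\Bigr|\le\varepsilon ,
\end{equation}
and their coevents satisfy, for every $1\le j<N$,
\begin{equation}\label{ecoev}
\#\bigl\{x\in C_N:\kappa_j(x)\ne\one\{T_*(x)>j/N\}\bigr\}\le\varepsilon N .
\end{equation}
\end{enumerate}
\end{statement}

\paragraph{Existence and counting.} First, $\ent$ is upper semicontinuous. Otherwise there are $T_n\to T$ and $a<a'$ with $\ent(T)<a$ and $\ent(T_n)>a'$. Take $\delta$ from Statement \ref{stldp}(a). For large $n$ we have $\ball(T_n,\delta/2)\subset\ball(T,\delta)$, which contradicts Statement \ref{stldp}(b). So $\ent$ attains its maximum on every nonempty closed set $G\subset\timelets$, as $G$ is compact. Covering $G$ by finitely many balls from Statement \ref{stldp}(a) gives
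\begin{equation}\label{eclosed}
\Lambda_N(G)\le a\quad\mbox{whp, for every }a>\max_G\ent .
\end{equation}
By Statement \ref{strough}, $\Lambda_N(\timelets)=F_\rho(C_N)/N-c\ge-\log h-c$ whp. Hence $\ent_*$ is finite. Now \eqref{eclosed} with $G=\timelets$ and Statement \ref{stldp}(b) at a maximizer prove (ii).

\paragraph{Uniqueness.} Let $T$ be a maximizer, and let $\psi$ be continuous on $[0,1]$ with integral zero. For small $|\eta|$, the rescaling $g_\eta(a)=a+\eta\int_0^a\psi$ is an increasing bijection of $[0,1]$, and
\[
\ent(g_\eta\circ T)=\ent(T)+\int\log\bigl(1+\eta\psi(T)\bigr)\,d\mu .
\]
The derivative at $\eta=0$ must vanish, so $\int\psi(T)\,d\mu=0$ for all such $\psi$. Thus $T$ is uniformly distributed on $[0,1]$, and $\int T^2d\mu=\frac13$. By concavity, the midpoint of two maximizers $T,T'$ is a maximizer. All three functions have the same $L^2$ norm, and the parallelogram law gives $T=T'$. This proves (i).

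\paragraph{Concentration.} Fix $\eta>0$. For $x\in D$ consider the two sets
\[
\{z\in D:z\ge x,\ T_*(z)\le T_*(x)+\eta\},\qquad
\{z\in D:z\le x,\ T_*(z)\ge T_*(x)-\eta\}.
\]
Both have positive measure when $T_*$ is continuous at $x$. Choose $\delta>0$ so that the set $Y$ of points where both have measure at least $\delta/\eta$ satisfies $\mu(Y)>1-\eta$. If $\hat\tau\in\ball(T_*,\delta)$, averaging over the two sets gives $|\tau(x)-T_*(x)|\le2\eta$ for $x\in C_N\cap Y$. Whp at most $\eta N$ points of $C_N$ lie outside $Y$, and then
\begin{equation}\label{eemp}
\frac1N\sum_{x\in C_N}|\tau(x)-T_*(x)|\le3\eta .
\end{equation}
If the closed set $\timelets\setminus\ball(T_*,\delta)$ is nonempty, the maximum of $\ent$ on it is less than $\ent_*$. By \eqref{eclosed} and (ii) there is $b>0$ such that, whp, \eqref{eemp} fails on at most a fraction $e^{-2bN}$ of the volume of $\opoly(C_N)$.

A uniform point $\tau$ of $\opoly(C_N)$ induces a uniform labelling $r$. Its sorted values are independent of $r$ and are the order statistics of $N$ independent uniform variables. For large $N$, with probability at least $\frac12$, the $j$-th value is within $\eta$ of $j/N$ for all $j$. So the left side of \eqref{eshape} exceeds $4\eta$ for at most a fraction $2e^{-2bN}$ of the labellings. As $\eta$ is arbitrary, \eqref{eshape} follows.

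Finally, suppose that the left side of \eqref{eshape} is at most $\eta^2$. A point counted in \eqref{ecoev} satisfies $|r(x)/N-T_*(x)|>\eta$ or $|T_*(x)-j/N|\le\eta$. There are at most $\eta N$ points of the first kind. By (i) and the Glivenko--Cantelli theorem, whp there are at most $3\eta N$ of the second kind, for all $j$ at once. Taking $\eta=\min(\varepsilon,1)/4$ completes the proof of Statement \ref{stmain}. \Endproof

\paragraph{Time from order.} Let $\bar r(x)$ be the average of $r(x)$ over all labellings. It depends on the abstract causet only. By (iii), whp \eqref{eshape} also holds for $\bar r$, so $T_*$ can be recovered without knowing the embedding. The function $T_*$ increases strictly along timelike curves in $D$. Otherwise it would be constant on a nonempty open set, contrary to (i).

In case (L), wherever $T_*$ is $C^2$ with timelike gradient, compactly supported variations give
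\[
\nabla_a\left(\frac{\nabla^aT_*}{|dT_*|^2}\right)=0 .
\]
This is the $p=0$ member of the family of $p$-d'Alembert equations; see \cite{Beran,Ohanyan} for that family.

\section{Faces of lower dimension}\label{sfaces}

Let $\sigma(n,k)$ be the number of all surjections from an $n$-set onto a $k$-set. It equals $s_k$ for an antichain.

\begin{statement}\label{stfaces}
If $k=k(N)\le N$ and $k/N^{1/d}\to\infty$, then
\[
\frac1N\log\frac{s_k(C_N)}{\sigma(N,k)}+\frac1d\log\rho\longrightarrow c+\ent_*
\quad\mbox{in probability.}
\]
\end{statement}

\Proof We omit $C_N$ from the notation. By Statement \ref{stmain}(ii) it suffices to show that $s_k/\sigma(N,k)=Ze^{o(N)}$ in probability.

Choose a surjection uniformly and break its ties uniformly. The resulting total order is uniform, and if it extends the causal order then the surjection is monotone. Hence $s_k/\sigma(N,k)\ge Z$.

For the upper bound fix an integer $q\ge1$ and put $m=\lfloor k/q\rfloor$. A surjection onto $j$ values has two consecutive fibres of total size at most $2N/(j-1)$. Merging them shows that $s_j\le j\,2^{2N/(j-1)}s_{j-1}$. Also $\sigma(N,j-1)\le j\,\sigma(N,j)$ for $j\le N$, since every surjection onto $j-1$ values arises by merging two consecutive fibres of one onto $j$ values. After fewer than $q$ such steps we obtain
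\[
\frac{s_k}{\sigma(N,k)}\le e^{o(N)}\frac{s_{mq}}{\sigma(N,mq)} .
\]

Group the $mq$ values into $m$ consecutive blocks of $q$. If $\Omega$ is the number of monotone maps $C_N\to\{0,\dots,m-1\}$, then
\[
s_{mq}\le\Omega\max_{n_1+\dots+n_m=N}\prod_i\sigma(n_i,q).
\]
The sequence $\sigma(n,q)$, $n\ge q$, is log-concave. Indeed, its generating function is $q!\,z^q\prod_{i\le q}(1-iz)^{-1}$, and convolution preserves log-concavity of positive sequences. So the maximum is attained when the $n_i$ differ by at most 1. For these $n_i$ the multinomial coefficient is also largest, and hence at least $m^N/\binom{N+m}m$. This coefficient times $\prod_i\sigma(n_i,q)$ is at most $\sigma(N,mq)$. Therefore
\[
\frac{s_{mq}}{\sigma(N,mq)}\le\Omega\,m^{-N}\binom{N+m}m .
\]

Let $H$ be the size of a longest chain, and let $u(x)+1$ be the size of a longest chain ending at $x$. As $g$ runs over the maps counted by $\Omega$, the unit cubes $g+u+[0,1)^N$ are disjoint and lie in $(m+H)\opoly(C_N)$. So $\Omega\le(m+H)^NZ$. Since $m\le N/q$, we arrive at
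\[
\frac{s_k}{\sigma(N,k)}\le Z\,e^{o(N)}\Bigl(1+\frac Hm\Bigr)^N\bigl(e(q+1)\bigr)^{N/q}.
\]
By Statement \ref{strough}, $H/m\to0$ in probability. Let $N\to\infty$ and then $q\to\infty$. \Endproof

The scale $N^{1/d}$ cannot be lowered. For $k\sim\alpha N^{1/d}$ with a small constant $\alpha$, the formula and the bound $\sigma(N,k)\le k^N$ would give $s_k<1$, which is false.

\section{Examples}\label{sex}

The following criterion identifies $T_*$.

\begin{statement}\label{stcal}
Suppose that $D$ is diffeomorphic to $(0,1)\times\Sigma$, that the first coordinate $t$ belongs to $\timelets$, and that $\mu$ is the product of Lebesgue measure and a probability measure on $\Sigma$. Suppose that $dt$ is timelike, that $X=\partial_t$ lies in the future cone, and that $|p|\le|dt|\,p(X)$ for all causal covectors $p$. Then $T_*=t$.
\end{statement}

\Proof Any $T\in\timelets$ is nondecreasing along the lines of $X$, so $\int dT(X)\,d\mu\le1$. Almost everywhere, $\log|dT|\le\log|dt|+dT(X)-1$. Integration gives $\ent(T)\le\ent(t)$. \Endproof

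\paragraph{Example 1.} Take $D=(0,1)^d$ in case (O), with $\omega=1$. Then $C_N$ is the random $d$-dimensional order. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. We use the Gaussian coordinates and the orthogonal splitting that appear in \cite{EP}:
\[
z_i=\Phi^{-1}(u_i),\qquad\zeta=\frac{z_1+\dots+z_d}{\sqrt d},\qquad t=\Phi(\zeta).
\]
Under $\mu$, the variable $\zeta$ is standard normal and independent of the projection of $z$ onto the hyperplane $\Sigma=\{\zeta=0\}$. This gives the product structure. In the coordinates $u$,
\[
\partial_it=\frac{\varphi(\zeta)}{\sqrt d\,\varphi(z_i)},\qquad
X^i=\frac{\varphi(z_i)}{\sqrt d\,\varphi(\zeta)}=\frac1{d\,\partial_it}.
\]
So $p(X)=\frac1d\sum_ip_i/\partial_it\ge|p|/|dt|$, by the inequality of arithmetic and geometric means. The variables $\log\varphi(\zeta)$ and $\log\varphi(z_i)$ have equal means, so $\ent(t)=-\frac12\log d$. Writing $c^{\rm O}_d$ for the constant $c$, we conclude that
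\begin{equation}\label{ecube}
T_*(u)=\Phi\left(\frac1{\sqrt d}\sum_{i=1}^d\Phi^{-1}(u_i)\right),\qquad
\frac{e(C_N)^{1/N}}{N^{1-1/d}}\longrightarrow\frac{e^{c^{\rm O}_d-1}}{\sqrt d}
\end{equation}
in probability.

This should be compared with \cite{EP}, where $N$ uniform points of $[0,1]^{d+1}$ are conditioned to form an antichain. Their first $d$ coordinates are then distributed as $C_N$ reweighted by $e(C_N)$, and the reversed last coordinate is a uniform point of $\opoly(C_N)$. The limit surface found there is the graph of $\Phi(\sum_i\Phi^{-1}(u_i))$. It has the same level sets as \eqref{ecube}, but lacks the factor $1/\sqrt d$. It is also proved there that, except with exponentially small probability, the reweighted sample has empirical law close to one in which distinct $z_i$ have covariance $-1/d$. So samples with nearly uniform empirical law contribute at most a fraction $e^{-\alpha N}$ of $\Ex\,e(C_N)$, for some $\alpha>0$. By Markov's inequality, $e(C_N)\le e^{-\alpha N/2}\,\Ex\,e(C_N)$ whp. The growth constant in \eqref{ecube} is therefore strictly smaller than that of the mean.

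\paragraph{Example 2.} With the metric $-2\,du_1du_2$, the unit square is a causal diamond of unit volume in two-dimensional Minkowski space. The Lorentzian norm is $\sqrt2$ times the norm of Example 1. Hence $T_*$ is given by \eqref{ecube} with $d=2$, while $\ent_*=0$ and $c^{\rm L}_2=c^{\rm O}_2-\frac12\log2$. Every level curve of $T_*$ joins the two spatial corners of the diamond, so the selected time is not a rescaled inertial time.

Reflecting one coordinate gives a conjugate order $\overline C_N$ with the same law. The inequalities of Sidorenko and of Bollob\'as, Brightwell and Sidorenko (see \cite{BBS}) give
\[
N!\le e(C_N)\,e(\overline C_N)\le N!\,(\pi/2)^{N+o(N)}.
\]
Combined with Statement \ref{stmain}(ii), they yield $\frac12\le c^{\rm L}_2\le\frac12\bigl(1+\log\frac\pi2\bigr)$.

\paragraph{Example 3.} In case (L), the inequality in Statement \ref{stcal} holds whenever $X$ is orthogonal to the level sets of $t$. Indeed, if $g=-n^2dt^2+g_t$ with $g_t$ a metric on $\Sigma$, then $|dt|=1/n$ and $|p|\le p(X)/n$.

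Consider the Robertson--Walker metric $-d\xi^2+a(\xi)^2g_0$ and a relatively compact region $D=(\xi_0,\xi_1)\times\Sigma$. Let $v(\xi)$ be the probability density on $(\xi_0,\xi_1)$ proportional to $a(\xi)^{d-1}$. Then
\[
T_*=\int_{\xi_0}^\xi v,\qquad\ent_*=\int_{\xi_0}^{\xi_1}v\log v .
\]
So typical timelets follow the cosmic foliation and count elapsed spacetime volume. For a flat slab of duration $\Delta$, this gives $\rho^{1/d}Z(C_N)^{1/N}\to e^c/\Delta$ in probability.

Inside a four-dimensional Schwarzschild black hole, the area radius $r$ decreases towards the future. The volume element is $r^2dr$ times a fixed measure on $\R\times S^2$. Take $D=\{r_1<r<r_0\}\times\Sigma$, where $r_1>0$, the radius $r_0$ is below that of the horizon, and $\Sigma\subset\R\times S^2$ is open and relatively compact. Then
\[
T_*=\frac{r_0^3-r^3}{r_0^3-r_1^3}.
\]

\section*{Afterword}

On a sprinkled causet, the analogy between timelets and global time has become a limit theorem. Almost all of the complex describes one time $T_*$, and the coevents of a typical simplex mark its successive slices. Other distinguished times are known, such as the cosmological time \cite{AGH} and the continuum limit of the longest-chain rank \cite{CEH}. Those are defined by longest curves, whereas $T_*$ is selected by counting.

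Three questions remain open here. The constant $c$ has been constructed but not evaluated. For a general region, $T_*$ has been shown to be differentiable almost everywhere, but not to be continuous everywhere. Finally, Statement \ref{stmain} applies to Minkowski diamonds of dimension at least three, but we have no closed formula for $T_*$ there.

\end{document}
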